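# The rainbow saturation number of $K_r$ is $(r+\Theta(r^{1/3}))n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborti, Hendrey, Lund and Tompkins proved that the rainbow saturation number of $K_r$ is $\alpha_r n+O_r(1)$, where $\Omega(r^{1/3})\le \alpha_r-r\le O(r^{1/2})$. They conjectured that their upper bound is exact. We disprove this conjecture for $r=60$ and for every $r\ge114$, and we determine the order of $\alpha_r-r$. With $k=r-2$, we prove
$$(6k)^{1/3}-2<\alpha_r-k<(25k/2)^{1/3}.$$
We also show that the rainbow saturation number exceeds the ordinary saturation number by $\Theta(r^{1/3}n)$, uniformly for $n\ge 8r$.

## 1. Introduction

Edge-colourings take values in $\mathbb N$ and need not be proper. A *rainbow clique* is a set of pairwise adjacent vertices whose edges have distinct colours. An edge-coloured graph is *$\mathcal R(K_r)$-saturated* if it has no rainbow $r$-clique, but adding any missing edge in any colour creates one. The *rainbow saturation number* $\operatorname{sat}(n,\mathcal R(K_r))$, introduced by Girão, Lewis and Popielarz [6], is the least number of edges in such a graph on $n$ vertices.

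Throughout, $r\ge3$ and $k=r-2$. The ordinary saturation number is $\operatorname{sat}(n,K_r)=k(n-k)+\binom k2$ [4].

### Previous results

Chakraborti, Hendrey, Lund and Tompkins [2, Theorem 1.3] proved that there are integers $\alpha_r$ and $\beta_r\le\binom{\alpha_r}2$ such that
$$\operatorname{sat}(n,\mathcal R(K_r))=\alpha_r(n-\alpha_r)+\beta_r$$
for all sufficiently large $n$. They determined $\alpha_r$ for $r\le9$; in particular $\alpha_3=2$, $\alpha_4=3$ and $\alpha_5=5$. For $k\ge4$ they proved [2, Section 3]
$$\tfrac12k^{1/3}-\tfrac12\ \le\ \alpha_r-k\ \le\ c(k),\tag{1}$$
where
$$c(k)=\left\lceil\frac{\sqrt{4k-3}-1}{2}\right\rceil=\min\{t\ge0:\ t^2+t+1\ge k\}.$$
Behague, Johnston, Letzter, Morrison and Ogden [1] independently found a slightly weaker upper bound. To our knowledge, (1) has not been improved; see [10] for a recent account of the area. It was conjectured in [2, Conjecture 5.1] that $\alpha_r=k+c(k)$ for every $k\ge4$.

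### New results

We improve both sides of (1) and close the gap between the exponents.

**Theorem 1.** *For every $r\ge3$,*
$$(6k)^{1/3}-2\ <\ \alpha_r-k\ <\ (25k/2)^{1/3}.$$
*In particular, $\alpha_r=r+\Theta(r^{1/3})$.*

The two constants are $6^{1/3}\approx1.817$ and $(25/2)^{1/3}\approx2.321$. We do not determine the optimal constant.

Our bounds have a more precise form that does not require $n$ to be very large. Let $p(m)$ be the number of triangles in the balanced complete $5$-partite graph on $m$ vertices. Define the integers
$$\ell(k)=\min\Big\{t\ge0:\binom{t+3}{3}>k\Big\},\qquad u(k)=\min\{t\ge0:\ p(t+2)\ge k-2\}.$$

**Theorem 2.** *Let $d=k+\ell(k)$ and $D=k+u(k)$.*

*(a) If $k\ge1$ and $n\ge4d$, then $\operatorname{sat}(n,\mathcal R(K_r))\ge d(n-d)+\binom k2$.*

*(b) If $k\ge58$ and $n\ge D$, then $\operatorname{sat}(n,\mathcal R(K_r))\le D(n-D)+\binom D2$.*

**Corollary 3.**

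*(i) The conjecture $\alpha_r=k+c(k)$ is false for $r=60$ and for every $r\ge114$.*

*(ii) For all $r\ge3$ and $n\ge8r$,*
$$0.3\,k^{1/3}n\le\operatorname{sat}(n,\mathcal R(K_r))-\operatorname{sat}(n,K_r)\le2.33\,k^{1/3}n.$$

*(iii) $\alpha_r=r+1$ for $10\le r\le15$, and $\alpha_r=r+2$ for $r\in\{22,23\}$.*

*(iv) $\binom{\alpha_r}2-(25k/2)^{2/3}\le\beta_r\le\binom{\alpha_r}2$.*

Section 2 contains the construction, Section 3 the lower bound, and Section 4 the deductions. The only external result used in the proof of Theorem 2 is the skew Bollobás inequality.

## 2. The upper bound

### 2.1 Cores

Call an edge-coloured graph $\Lambda$ a *$k$-core* if it has the following properties.

- **(P1)** $\Lambda$ has no rainbow $(k+1)$-clique.
- **(P2)** For each vertex $x$, some rainbow $k$-clique does not contain $x$.
- **(P3)** For each colour $\gamma$, some rainbow $k$-clique does not use $\gamma$.

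These properties and the next lemma come from [2]. We include the short proof.

**Lemma 4.** *If there is a $k$-core with $D$ vertices, then $\operatorname{sat}(n,\mathcal R(K_r))\le D(n-D)+\binom D2$ for all $n\ge D$.*

*Proof.* Add to the core $\Lambda$ an independent set $I$ of $n-D$ vertices. Join $I$ completely to $\Lambda$, using new and distinct colours. A clique has at most one vertex in $I$, so by (P1) there is no rainbow $r$-clique.

Suppose that an edge $vw$ inside $I$ is added in colour $\gamma$. If $\gamma$ is the colour of an edge from $I$ to a vertex $x$ of $\Lambda$, choose a rainbow $k$-clique $K$ of $\Lambda$ avoiding $x$. Otherwise choose one avoiding $\gamma$. In both cases $K\cup\{v,w\}$ is a rainbow $r$-clique.

Now add coloured edges one at a time, as long as this is possible without creating a rainbow $r$-clique. The resulting graph is saturated, and $I$ is still independent in it. ∎

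### 2.2 The construction

The construction in [2] attaches one or two new vertices to each pair of a small set $X$, which gives $k=\Theta(|X|^2)$. We attach new vertices to *triples*, as in the classical examples of $\tau$-critical hypergraphs [7, 11]. The obstacle is that $X$ spans only $O(|X|^2)$ edges, so many triples must share a colour. We arrange that the unwanted colour repetitions never occur inside a clique.

Let $X$ be a disjoint union of five nonempty parts $X_i$, $i\in\mathbb Z_5$. Call a subset of $X$ *spread* if it has at most one vertex in each part. Let $\mathcal T$ be the set of spread triples.

The ten $3$-subsets of $\mathbb Z_5$ are the translates of $\{-1,0,1\}$ and $\{-2,0,2\}$. Each can therefore be written as $\{i,j,h\}$ with $i+j=2h$. The element $h$ is unique, because $3h$ is the sum of the three elements.

If $T\in\mathcal T$ meets $X_i$, $X_j$ and $X_h$, where $i+j=2h$, call its vertex in $X_h$ the *apex* $a(T)$. Call the pair $b(T)=T\setminus\{a(T)\}$ its *base*. Since $i$ and $j$ determine $h$, we have:

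$(\ast)$ *Distinct triples with the same base have distinct apexes, and these apexes lie in the same part.*

Let $Y$ be a set of $k-2$ new vertices. Call a map $\varphi:\mathcal T\to Y$ *admissible* if it is surjective and any two distinct triples with the same image are disjoint. For example, every bijection is admissible.

Given an admissible $\varphi$, define an edge-coloured graph $\Lambda$ on $X\cup Y$ as follows.

1. Join all pairs of vertices except those lying in a common part $X_i$.
2. Give all edges distinct colours.
3. For each $T\in\mathcal T$, recolour the edge $e_T=\{a(T),\varphi(T)\}$ with the colour of the edge $b(T)$.

Step 3 is well defined: if $e_T=e_{T'}$, then $T$ and $T'$ intersect and have the same image, so $T=T'$. Every colour class with more than one edge has the form
$$\{b\}\cup\{e_T:\ b(T)=b\}\tag{2}$$
for a spread pair $b$.

**Proposition 5.** *$\Lambda$ is a $k$-core with $k+|X|-2$ vertices.*

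*Proof.* Let $S\subseteq X$ and $Z\subseteq Y$. We claim that
$$S\cup Z\text{ is a rainbow clique}\iff S\text{ is spread and }\varphi(T)\notin Z\text{ for all triples }T\subseteq S.\tag{3}$$
Indeed, $S\cup Z$ is a clique exactly when $S$ is spread. By $(\ast)$, a clique cannot contain two distinct edges $e_T,e_{T'}$ from the same class (2). So a clique repeats a colour exactly when it contains both $b(T)$ and $e_T$ for some $T$. This means that $T\subseteq S$ and $\varphi(T)\in Z$, which proves (3).

*(P1).* Let $S\cup Z$ be a rainbow clique and put $s=|S|\le5$. Any two triples in $S$ intersect, so they have distinct images under $\varphi$. By (3),
$$|S\cup Z|\le k-2+s-\binom s3.$$
For $s=0,1,\dots,5$, the values of $s-\binom s3$ are $0,1,2,2,0,-5$. Hence $|S\cup Z|\le k$.

*(P2).* By (3), $P\cup Y$ is a rainbow $k$-clique for every spread pair $P$. We can choose $P$ to avoid any given vertex of $X$. Given $y\in Y$, choose $T$ with $\varphi(T)=y$. Then $T\cup(Y\setminus\{y\})$ is a rainbow $k$-clique avoiding $y$.

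*(P3).* A colour used on at most one edge can be avoided by (P2). Consider a class (2). The two vertices of $b$ and all the relevant apexes lie in three of the five parts. Choose a spread pair $P$ from the other two parts. Then $P\cup Y$ is a rainbow $k$-clique containing no edge of this class. ∎

For example, parts of sizes $2,2,2,2,1$ give $|\mathcal T|=56$. Taking $\varphi$ to be a bijection yields a $58$-core with $65$ vertices. Thus $\alpha_{60}\le65$, whereas the conjectured value is $66$.

### 2.3 Proof of Theorem 2(b)

Write $m=5s+j$ with $0\le j\le4$. The balanced complete $5$-partite graph has $j$ parts of size $s+1$ and $5-j$ parts of size $s$. Therefore
$$p(m)=10s^3+6js^2+3\binom j2s+\binom j3.\tag{4}$$
In particular:

| $m$ | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|
| $p(m)$ | 38 | 56 | 80 | 104 | 134 | 171 | 216 |

Let $k\ge58$ and $m=u(k)+2$. Take $|X|=m$ with balanced parts, so that $|\mathcal T|=p(m)\ge k-2$. By Lemma 4 and Proposition 5, it suffices to find an admissible map onto a set of size $k-2$.

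If $k=58$, then $m=9$ and a bijection works. Suppose that $k\ge59$. Then $m\ge10$, so every part has at least two vertices.

A vertex in a largest part lies in the fewest triangles, and hence in at most $3p(m)/m$ of them. Deleting it shows that $p(m-1)\ge(1-3/m)p(m)\ge\frac23p(m)$. By the minimality of $m$ we have $k-2>p(m-1)$, so
$$0\le p(m)-(k-2)\le p(m)/3.$$

Let $\pi$ be a permutation of $X$ that acts on each part as a single cycle. Then $\pi$ permutes $\mathcal T$, and $T\cap\pi(T)=\varnothing$ for every $T\in\mathcal T$. Each orbit of $\pi$ on $\mathcal T$ has some length $L\ge2$. It contains $\lfloor L/2\rfloor\ge L/3$ pairs of the form $\{T,\pi(T)\}$, with no triple used twice. Altogether we obtain at least $p(m)/3$ such pairs.

Choose exactly $p(m)-(k-2)$ of these pairs. Give the two triples in each chosen pair a common image, and make no other identifications. The resulting map has $k-2$ images and is admissible. ∎

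## 3. The lower bound

### 3.1 The union of the minimum transversals

A *transversal* of a family of sets is a set meeting every member of the family. We use the following theorem.

**Skew Bollobás inequality** (Frankl [5], Kalai [8]). *Let $(A_i,B_i)$, $1\le i\le M$, be pairs of sets with $|A_i|\le a$, $|B_i|\le b$ and $A_i\cap B_i=\varnothing$. If $B_i\cap A_j\ne\varnothing$ whenever $i<j$, then $M\le\binom{a+b}a$.*

**Lemma 6.** *Let $q\ge2$, and let $\mathcal C$ be a family of nonempty subsets of a finite set $V$, each of size at most $q$. Suppose that the minimum transversals of $\mathcal C$ have size $t$. Then their union has at most*
$$t-1+\binom{t+q-1}{q-1}$$
*elements.*

This is a form of the problem of bounding the order of a $\tau$-critical hypergraph. Gyárfás, Lehel and Tuza [7] found the order of magnitude $t^{q-1}$. Kézdy and Lehel [9] found the asymptotics for $q=3$, and we take from them the idea of using skew set pairs. The recent preprint [12] also treats this problem for general $q$. We give a short direct proof of the explicit inequality we need, and claim no priority for its consequences for $\tau$-critical hypergraphs.

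*Proof.* The case $t=0$ is trivial, so assume $t\ge1$. List the minimum transversals as $H_1,\dots,H_s$, and put
$$F_i=H_i\setminus(H_1\cup\dots\cup H_{i-1}),\qquad O_i=H_i\setminus F_i.$$
Their union has size $t+\sum_{i\ge2}|F_i|$.

For $i\ge2$, consider the sets $A\subseteq V$ with $|A|\le q-1$ that meet each of $H_1,\dots,H_{i-1}$ and are disjoint from $H_i$. Let $\mathcal A_i$ be the family of inclusion-minimal such sets. Its members are nonempty. Since $F_i$ is disjoint from $H_1,\dots,H_{i-1}$, we have:

$(\dagger)$ *Suppose that $|E|\le q$, that $E$ meets each of $H_1,\dots,H_i$, and that $E\cap O_i=\varnothing$. Then $E\setminus F_i$ is a proper subset of $E$, and it contains a member of $\mathcal A_i$.*

By $(\dagger)$, every member of $\mathcal C$ meets $O_i$ or contains a member of $\mathcal A_i$. Adding to $O_i$ one element from each member of $\mathcal A_i$ therefore gives a transversal. It follows that
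$$|\mathcal A_i|\ge t-|O_i|=|F_i|.$$
Let $\mathcal S_i$ consist of $|F_i|$ members of $\mathcal A_i$ of smallest cardinality, with ties broken arbitrarily.

For $A\in\mathcal S_i$, form $B_i(A)$ by adding to $O_i$ one element of $A'\setminus A$ for each $A'\in\mathcal S_i\setminus\{A\}$. This is possible because no member of $\mathcal A_i$ contains another. Then
$$A\cap B_i(A)=\varnothing,\qquad |B_i(A)|\le|O_i|+|F_i|-1=t-1.$$

Fix $j$ with $1\le j\le q-1$. List all pairs $(A,B_i(A))$ with $i\ge2$, $A\in\mathcal S_i$ and $|A|=j$, in nondecreasing order of $i$. We claim that if $(A,B_i(A))$ precedes $(A',B_{i'}(A'))$, then $B_i(A)$ meets $A'$.

If $i'=i$, this holds by construction. It also holds if $A'$ meets $O_i$. In the remaining case, $i'>i$ and $A'\cap O_i=\varnothing$. Then $A'$ meets each of $H_1,\dots,H_i$, so by $(\dagger)$ it contains some $A''\in\mathcal A_i$ with $|A''|<j=|A|$. Since $A$ belongs to $\mathcal S_i$, so does the smaller set $A''$. Hence $B_i(A)$ contains an element of $A''\subseteq A'$. This proves the claim.

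By the skew Bollobás inequality, the list has at most $\binom{t-1+j}{j}$ entries. Summing over $j$ gives
$$\sum_{i\ge2}|F_i|=\sum_{i\ge2}|\mathcal S_i|\le\sum_{j=1}^{q-1}\binom{t-1+j}{j}=\binom{t+q-1}{q-1}-1.\qquad∎$$

### 3.2 Common neighbourhoods

We apply Lemma 6 directly to a single missing edge. This avoids the structural reduction of [2], which needs $n$ to be large.

**Lemma 7.** *In an $\mathcal R(K_r)$-saturated graph $\Gamma$, any two non-adjacent vertices have at least $k+\ell(k)$ common neighbours. Their common neighbourhood contains a $k$-clique.*

*Proof.* Let $v,w$ be non-adjacent, with common neighbourhood $W$. Form $\Gamma^+$ by adding $vw$ in a colour not used in $\Gamma$. Call $K\subseteq W$ *good* if $K\cup\{v,w\}$ is a rainbow clique of $\Gamma^+$, and *bad* otherwise. The empty set is good, and subsets of good sets are good.

A set is bad because of a missing edge or two edges of the same colour. So every bad set has a bad subset of size at most $4$. Let $\mathcal C$ be the family of bad sets of size at most $4$. Then $K$ is good if and only if $W\setminus K$ is a transversal of $\mathcal C$.

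By saturation there is a good set of size $k$, which proves the second assertion. There is no good set of size $k+1$, since together with $v$ it would form a rainbow $r$-clique of $\Gamma$. Hence the minimum transversals of $\mathcal C$ have size $t=|W|-k$.

Let $x\in W$. Adding $vw$ to $\Gamma$ in the colour of $vx$ creates a rainbow $r$-clique $K\cup\{v,w\}$, and necessarily $x\notin K$. This clique is also rainbow in $\Gamma^+$. Thus $W\setminus K$ is a minimum transversal containing $x$.

The minimum transversals therefore cover $W$. Lemma 6 with $q=4$ gives
$$k+t\le t-1+\binom{t+3}3.$$
So $\binom{t+3}3>k$, that is, $t\ge\ell(k)$. ∎

### 3.3 Proof of Theorem 2(a)

We finish with a standard degree count. Let $\Gamma$ be $\mathcal R(K_r)$-saturated, with $n\ge4d$ vertices and minimum degree $\delta$. If $\delta\ge2d$, then
$$e(\Gamma)\ge dn\ge d(n-d)+\binom k2.$$

Suppose that $\delta<2d$, and let $v$ have degree $\delta$. Let $M$ be the set of the $n-1-\delta>0$ other vertices not adjacent to $v$. By Lemma 7, every vertex of $M$ has at least $d$ neighbours in $N(v)$, and $N(v)$ contains a $k$-clique. In particular, $\delta\ge d$.

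The degrees in $\{v\}\cup M$ sum to at least $\delta+\delta|M|$. The degrees in $N(v)$ sum to at least $\delta+d|M|+2\binom k2$. Therefore
$$\begin{aligned}e(\Gamma)&\ge\delta+\tfrac12(\delta+d)(n-1-\delta)+\binom k2\\&=d(n-d)+\binom k2+\tfrac12(\delta-d)(n+1-2d-\delta).\end{aligned}$$
The last term is nonnegative, since $d\le\delta<2d$ and $n\ge4d$. ∎

## 4. Proofs of Theorem 1 and Corollary 3

Dividing the bounds of Theorem 2 by $n$ and letting $n\to\infty$ gives
$$\alpha_r\ge k+\ell(k)\quad(k\ge1),\qquad\alpha_r\le k+u(k)\quad(k\ge58).\tag{5}$$

We also need the estimate
$$p(m)>\tfrac2{25}(m-1)^3\qquad(m\ge5).\tag{6}$$
To prove it, write $m=5s+j$ with $s\ge1$ and $0\le j\le4$. By (4), the difference between the two sides is
$$6s^2+\Big(3\binom j2-\tfrac65(j-1)^2\Big)s+\Big(\binom j3-\tfrac2{25}(j-1)^3\Big)\ \ge\ 6s^2-\tfrac65s-\tfrac2{25}\ >\ 0.$$

### Proof of Theorem 1

For $t=\ell(k)$ we have
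$$6k<(t+1)(t+2)(t+3)<(t+2)^3.$$
Together with (5), this gives the lower bound. For the upper bound there are three cases.

- If $k\ge58$, let $t=u(k)\ge7$. By the minimality of $t$ and (6), we have $k>p(t+1)>\frac2{25}t^3$. Now apply (5).
- If $4\le k\le57$, let $t=c(k)\le7$. By the minimality of $t$, we have $k>t^2-t+1\ge\frac34t^2>\frac2{25}t^3$. Now apply (1).
- If $k\le3$, then $\alpha_r-k\le2<(25/2)^{1/3}$ by the values quoted in the introduction. ∎

### Proof of Corollary 3

In (ii)–(iv) we use two facts from [2, Lemma 3.3]. First, $\alpha_r$ is the minimum order of a $k$-core. Second, $\beta_r$ is at least the minimum number of edges in a $k$-core of that order.

**(i)** The case $r=60$ was shown after Proposition 5. Let $k\ge112$ and $t=c(k)$, so that $t\ge11$ and $k\le t^2+t+1$. We have
$$p(t+1)\ge t^2+t-1\ge k-2.$$
The first inequality follows from the table for $t=11,12,13$, and from (6) for $t\ge14$. Hence $u(k)\le t-1$, and (5) gives $\alpha_r<k+c(k)$.

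**(ii)** Write $\ell=\ell(k)$ and $d=k+\ell$. Since $1\le\ell\le k$, we have $n\ge4d$. By Theorem 2(a), the difference in question is at least
$$d(n-d)-k(n-k)=\ell(n-d-k)\ge\ell n/2.$$
Since $3\ell\ge\ell+2>(6k)^{1/3}$, this exceeds $0.3\,k^{1/3}n$.

For the upper bound, apply Lemma 4 to a core of order $\alpha_r\le4k\le n$. The difference is then at most
$$(\alpha_r-k)n-\binom{\alpha_r+1}2+\binom{k+1}2\le(\alpha_r-k)n\le2.33\,k^{1/3}n.$$

**(iii)** For $k\in\{20,21\}$ we have $\ell(k)=c(k)=4$, so $\alpha_r=k+4=r+2$.

For $8\le k\le13$ we have $\ell(k)\ge2$ and $c(k)=3$. It remains to exclude a $k$-core with $k+2$ vertices. In such a core, let $\mathcal C$ be the family of vertex sets of size at most $4$ that are not rainbow cliques. By (P1) and (P2), the minimum transversals of $\mathcal C$ have size $2$ and cover all vertices. We show that there are then at most $9$ vertices, a bound going back to Erdős and Gallai [3].

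Choose a minimal collection of these pairs that covers all vertices. It forms a star forest, with $s$ stars, say. Consider a star with centre $x$ and $j$ leaves. Since $\{x\}$ is not a transversal, some $C\in\mathcal C$ avoids $x$. This set $C$ contains all $j$ leaves and a vertex of every other star, so $j+s-1\le4$. Thus every star has at most $6-s$ vertices, and
$$k+2\le s(6-s)\le9.$$
This contradicts $k\ge8$. Hence $\alpha_r=k+3=r+1$.

**(iv)** The upper bound is from [2]. For the lower bound, let $\Lambda$ be any $k$-core of minimum order $\alpha_r=k+t$. Every vertex lies in a rainbow $k$-clique, since otherwise deleting it would leave a smaller core. So every vertex is incident with at most $t$ non-edges.

The $t$ vertices outside a fixed rainbow $k$-clique meet every non-edge. Hence $\Lambda$ has at most $t^2$ non-edges, and $\beta_r\ge\binom{\alpha_r}2-t^2$. Theorem 1 completes the proof. ∎

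It remains open whether $(\alpha_r-r)/r^{1/3}$ converges. By Theorem 1, all of its limit points lie in $[6^{1/3},(25/2)^{1/3}]$.
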